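# Hardy spaces and Floer gluing at an arbitrary Lagrangian intersection

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the boundary values of long holomorphic strips near an intersection point of two Lagrangian submanifolds. No condition is imposed on the intersection, and the almost complex structure need only be tame. These nonlinear Hardy spaces are described, up to an error that is exponentially small in $C^k$, by a finite dimensional gradient-like flow. The exponent is optimal. It follows that the Hardy spaces converge in the $C^1$ topology if and only if the intersection is clean, and that they then converge in $C^\infty$. At a transverse intersection we find the exact order of convergence.

## 1. Introduction

Simčević [S] reduced Lagrangian Floer gluing to intersection theory in a Hilbert manifold of paths. The boundary values of small holomorphic strips of length $2T$ form a submanifold $\mathscr W^T$, called a nonlinear Hardy space. Her main result [S, Theorem 4.1.8] says that $\mathscr W^T$ converges in $C^1$ to the corresponding manifold $\mathscr W^\infty$ of pairs of half-infinite strips. It requires a transverse intersection and a compatible almost complex structure. Her proof uses the fact that the asymptotic operator is then invertible and self-adjoint.

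We remove both hypotheses. In general $\mathscr W^T$ has no limit. Instead, each small half-strip shadows a flow line of a vector field on $T_pL_0\cap T_pL_1$. Up to an error $O(e^{-2\mu T})$, the space $\mathscr W^T$ consists of the pairs of half-strips whose shadows are joined by a flow line of length $2T$. This holds for any prescribed number of derivatives and any $\mu$ below the spectral gap.

One would like to control all derivatives at once and to reach the spectral gap itself. We show that both fail in general. The first is possible at isolated and at clean intersections. The second is possible at transverse intersections, up to an explicit power of $T$ which is absent in the compatible case.

There is a good deal of related work. The Hardy space method goes back to Kronheimer and Mrowka [KM], and Frauenfelder and Weber [FW] study local gluing at a nondegenerate critical point in finite dimensions. Gluing at clean intersections is treated by Schmäschke [Sch]. For $L_0=L_1$, Fukaya, Oh, Ohta and Ono [FOOO] prove exponential estimates, with a small exponent, for all derivatives of the gluing map, including those in $T$. Beyond the Morse–Bott case, the closest result we know is due to Lee [L]. She uses a one dimensional center manifold to study Floer cylinders at a birth-death orbit, and proves gluing theorems there. We know of no gluing theorem for the Floer equation that allows arbitrary degeneracy.

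Center manifolds on cylinders were constructed by Mielke [Mi] for quasilinear elliptic equations, and by Morgan, Mrowka and Ruberman [MMR] for instantons. The cut-off and weighted norms that we use come from that theory. The shape of our main statement is modelled on Fenichel's invariant fibers [F] and the exchange lemma [JK] for ordinary differential equations.

Section 2 states the results. Sections 3 and 4 contain the estimates on finite strips, and Sections 5–7 prove the main theorems. Section 8 gives the application to gluing. The counterexamples are in the appendix.

## 2. Main results

**2.1 (Setting).** Throughout we assume the following.

**(H)** *$(M,\omega)$ is a symplectic $2n$-manifold, $L_0,L_1$ are Lagrangian submanifolds, $\{J_t\}_{0\le t\le1}$ is a smooth family of $\omega$-tame almost complex structures, and $p\in L_0\cap L_1$.*

The Floer equation is
$$\partial_su+J_t(u)\partial_tu=0,\qquad u(s,0)\in L_0,\quad u(s,1)\in L_1. \tag{2.1}$$
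A Hamiltonian term can be removed by composing with its flow, so our results also apply at an arbitrary Hamiltonian chord. The **nullity** of $q\in L_0\cap L_1$ is $\dim(T_qL_0\cap T_qL_1)$. Let $d$ be the nullity of $p$.

**2.2 (Local coordinates).** We use charts like those of [S, §4.2]. Parametrize $L_i$ by $\gamma_i$ with $\gamma_i(0)=p$, and define a chart $f_i$ by
$$f_i^{-1}(x+\mathbf iy)=\exp_{\gamma_i(x)}(J_i\,d\gamma_i(x)y).$$
The charts $f_0,f_1$ induce the same orientation. Join them by a smooth family of charts $f_t$ centered at $p$ and independent of $t$ near $t=0,1$. When $u$ is replaced by $f_t\circ u$, equation (2.1) becomes
$$\partial_su+\mathcal R(u)=0,\qquad \mathcal R(u)=\tilde J_t(u)(\partial_tu-X_t(u)),\qquad u(s,i)\in\mathbb R^n.$$
Here $X_t(0)=0$, $X_0=X_1=0$, and $\tilde J_0=\tilde J_1=\mathbf i$ along $\mathbb R^n$. Put $H^0=L^2([0,1],\mathbb C^n)$ and
$$H^1=\{\xi\in W^{1,2}:\xi(0),\xi(1)\in\mathbb R^n\},\qquad H^2=\{\xi\in H^1:\mathbf i\dot\xi\in H^1\},\qquad E=[H^2,H^1]_{1/2}.$$
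A ball in $E$ is a chart at $p$ of the path manifold $\mathscr P^{3/2}$ of [S]. An unmarked norm of a path is the norm of $E$.

**2.3 (The spectral gap).** Write $\mathcal R=A+N$ with $A=d\mathcal R(0):H^1\to H^0$. The operator $A$ is conjugate to $J_t(p)\partial_t$ and need not be self-adjoint. We show in Section 3 that
$$\mu_0:=\min\{|\operatorname{Re}\lambda| : 0\ne\lambda\in\operatorname{spec}A\}$$
is positive and that $E=E^+\oplus E^0\oplus E^-$. Here $E^0=\ker A$ has dimension $d$, and $E^\pm$ consists of the values at $s=0$ of the decaying solutions of $\partial_su+Au=0$ on $\mathbb R^\pm$. The three projections are denoted by $\pi^+,P,\pi^-$.

**2.4 (Hardy spaces).** Let $I$ be $[0,2T]$ with $T\ge1$, or $\mathbb R^\pm$. A solution $u\in W^{2,2}_{\rm loc}(I\times[0,1])$ of (2.1) is **$r$-small** if, in the chart, $\sup|u|<r$ and $\|u(s)\|<r$ for $s\in\partial I$. Define
$$\mathscr W^T_r=\{(u(0),u(2T)) : u\text{ is $r$-small on }[0,2T]\}\subset E\times E.$$
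In the transverse case, the monotonicity results of [S, Chapter 2] show that this agrees near $(p,p)$ with the Hardy space of [S].

**Theorem 2.5 (Reduction).** *Assume (H), and fix $k\ge1$ and $0<\mu<\mu_0$. There exist constants $r,C>0$, open balls $B^\pm\subset E^\pm$ and $B^0\subset E^0$ about the origin, a compactly supported $C^k$ vector field $v$ on $E^0$ with flow $\varphi^s$, and $C^k$ embeddings*
$$h:E^0\to E,\qquad h^\pm:B^\pm\times E^0\to E,\qquad G_T:B^+\times B^-\times E^0\to E\times E\quad(T\ge1)$$
*with the following properties.*

**(i)** *We have $h(0)=0$, $v(0)=0$, $dv(0)=0$, and $dh(0)$ is the inclusion. The map $h$ sends flow lines in $B^0$ to solutions of (2.1). It sends the zeros of $v$ in $B^0$ to points of $L_0\cap L_1$, and all intersection points near $p$ arise in this way.*

**(ii)** *If $\varphi^sz\in B^0$ for all $s\in\mathbb R^\pm$, then $h^\pm(\xi^\pm,z)=u(0)$ for a solution $u$ of (2.1) on $\mathbb R^\pm$ with $\|u(s)-h(\varphi^sz)\|\le Ce^{-\mu|s|}$. Every $r$-small half-strip arises in this way.*

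**(iii)** *If $\varphi^sz\in B^0$ for $0\le s\le2T$, then $G_T(\xi^+,\xi^-,z)=(u(0),u(2T))$ for a solution $u$ of (2.1). Every $r$-small strip arises in this way, and $\mathscr W^T_r$ is open in the image of $G_T$.*

**(iv)** *The difference*
$$\Delta_T(\xi^+,\xi^-,z):=G_T(\xi^+,\xi^-,z)-\bigl(h^+(\xi^+,z),\,h^-(\xi^-,\varphi^{2T}z)\bigr)$$
*is $C^k$ in $(T,\xi^+,\xi^-,z)$. All its derivatives of order at most $k$ in these variables are bounded by $Ce^{-2\mu T}$.*

*Proof.* See Section 5.

**Theorem 2.6 (Smoothness).** *Suppose that all intersection points near $p$ have nullity $d$. This holds, for example, if $p$ is isolated or the intersection is clean. Then the data in Theorem 2.5 can be chosen smooth and independent of $k$, so that (iv) holds for every $k$ with a constant $C_k$.*

*Proof.* See Section 6.

As in [S, §4.5], submanifolds **converge in $C^k$** near a point if, in some smooth chart with image $U_0\times U_1$, they are graphs of maps $U_0\to U_1$ that converge in $C^k$.

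**Theorem 2.7 (Convergence criterion).** *Assume (H), fix $0<\mu<\mu_0$, and let $r$ be sufficiently small.*

**(a)** *Suppose that the intersection is clean near $p$. Then, on a fixed neighborhood of $(p,p)$, the manifolds $\mathscr W^T_r$ converge in every $C^k$ norm at the rate $O(e^{-2\mu T})$. The limit consists of the boundary values of pairs of $r$-small half-strips with a common limit point.*

**(b)** *Otherwise no sequence $\mathscr W^{T_j}_r$ with $T_j\to\infty$ converges in $C^1$ near $(p,p)$.*

*Proof.* See Section 7.

**Theorem 2.8 (Exact rate).** *Let $\ell$ be the largest size of a Jordan block of $A$ whose eigenvalue satisfies $|\operatorname{Re}\lambda|=\mu_0$. For every intersection, the maps constructed in Theorem 2.5 satisfy*
$$\|d\Delta_T(0)\|\ge c\,T^{\ell-1}e^{-2\mu_0T}$$
*for some $c>0$. If $d=0$, they can be chosen so that, for every $k$,*
$$\|\Delta_T\|_{C^k(B^+\times B^-)}\le C_k\,T^{\ell-1}e^{-2\mu_0T}.$$

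*Proof.* See Section 7.

If the $J_t$ are compatible, then $A$ is self-adjoint for a suitable inner product and $\ell=1$. So in the situation of [S] the order of convergence is exactly $e^{-2\mu_0T}$, in every $C^k$ norm with $k\ge1$.

## 3. Linear estimates

**3.1 (Notation).** Let $D=\partial_s+A$ and $\mathcal W^m(I)=\bigcap_{j=0}^mW^{j,2}(I,H^{m-j})$. A $W^{2,2}$ solution of (2.1) on a compact strip lies in $\mathcal W^2(I)$, because $\mathbf i\partial_tu=-\partial_su$ is real at $t=0,1$. We use the trace theorem [LM, Chapter 1, §3]: the map $u\mapsto(u(s),\partial_su(s))$ is bounded from $\mathcal W^2$ onto $E\times[H^1,H^0]_{1/2}$.

All intervals have length at least one. For $s\in I$ let $I_s=I\cap[s-1,s+1]$ and
$$[u]_m(s)=\|u\|_{\mathcal W^m(I_s)}.$$

**Lemma 3.2.** *The spectrum of $A$ is discrete and infinite, and $\operatorname{Dom}A^2=H^2$. For large $|\operatorname{Im}\lambda|$ we have $\|(A-\lambda)^{-1}\|\le2C/|\operatorname{Im}\lambda|$ on $H^0$. The only possible imaginary eigenvalue is $0$, and $\ker A^2=\ker A$ has dimension $d$.*

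*Proof.* The domain of $A^2$ is read off from 2.2. Since $GL(n,\mathbb C)$ is connected, there is a path of matrices $\Phi$ with $\Phi(0)=\Phi(1)=1$ and $\tilde J_t(0)\Phi=\Phi\,\mathbf i$. Then $\Phi^{-1}A\Phi$ is a bounded perturbation of $\mathbf i\partial_t$, which is self-adjoint with Hilbert–Schmidt resolvent. This gives the resolvent bound and the discreteness of the spectrum. By Keldysh's theorem [GK, Chapter V], the generalized eigenvectors of such an operator span a dense subspace. So the spectrum is infinite.

Now work with $J_t(p)\partial_t$. Its kernel consists of the constant paths in $T_pL_0\cap T_pL_1$. A complex eigenvector satisfies
$$\lambda\int_0^1\omega(\bar\xi,J_t\xi)\,dt=-\int_0^1\omega(\bar\xi,\dot\xi)\,dt.$$
The right side is real, by integration by parts and the Lagrangian boundary condition. The integral on the left has positive real part, by tameness. Hence $\lambda\in\mathbf i\mathbb R$ forces $\lambda=0$. Finally, if $J_t\dot\xi_1=\xi_0$ with $\xi_0$ in the kernel, then $\int\omega(\xi_0,J_t\xi_0)=-\int\omega(\xi_0,\dot\xi_1)=0$. So $\xi_0=0$. ∎

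Thus $0<\mu_0<\infty$. Let $P$ be the Riesz projection onto $\ker A$. It is bounded from $H^0$ to $H^2$, and $PA=AP=0$.

**Lemma 3.3.** *The splitting in 2.3 exists and has bounded projections. For $I=[a,b]$ and $c\in I$, the map*
$$\mathcal W^2(I)\to\mathcal W^1(I)\times E^+\times E^-\times E^0,\qquad u\mapsto(Du,\pi^+u(a),\pi^-u(b),Pu(c))$$
*is bijective. For $0<\nu<\mu_0$ there is a constant $C$, independent of $I$, such that*
$$[(1-P)u]_2(s)\le C\Bigl(e^{-\nu(s-a)}\|\pi^+u(a)\|+e^{-\nu(b-s)}\|\pi^-u(b)\|+\sup_{\sigma\in I}e^{-\nu|s-\sigma|}[Du]_1(\sigma)\Bigr). \tag{3.1}$$

*Proof.* The $E^0$ component is determined by $\partial_sPu=PDu$, so we work in $\ker P$.

**Step 1.** *The real line.* Choose $\nu'\in(\nu,\mu_0)$. Lemma 3.2 gives, for $|\operatorname{Re}\lambda|\le\nu'$ and $j=0,1$,
$$(1+|\lambda|)\|(A-\lambda)^{-1}\xi\|_{H^j}+\|(A-\lambda)^{-1}\xi\|_{H^{j+1}}\le C\|\xi\|_{H^j}.$$
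By Plancherel's theorem, $D:\mathcal W^m(\mathbb R)\to\mathcal W^{m-1}(\mathbb R)$ is bijective for $m=1,2$. If $g$ is supported in $[\sigma-1,\sigma+1]$, its Fourier transform is entire. Shifting the contour gives $[D^{-1}g]_2(s)\le Ce^{-\nu'|s-\sigma|}\|g\|_{\mathcal W^1}$. For general $g$, a partition of unity then gives
$$[D^{-1}g]_2(s)\le C\sup_\sigma e^{-\nu|s-\sigma|}[g]_1(\sigma).$$

**Step 2.** *The splitting.* Let $\xi\in E\cap\ker P$. By interpolation, $A\xi\in[H^1,H^0]_{1/2}$. The trace theorem provides $w\in\mathcal W^2(\mathbb R^+)$, supported in $[0,1]$, with $w(0)=\xi$, $\partial_sw(0)=-A\xi$ and norm at most $C\|\xi\|$. Since $Dw$ vanishes at $s=0$, its extension $g$ by zero lies in $\mathcal W^1(\mathbb R)$.

Define $u^+=w-D^{-1}g$ on $\mathbb R^+$ and $u^-=D^{-1}g$ on $\mathbb R^-$. Then $Du^\pm=0$, $u^+(0)+u^-(0)=\xi$, and $[u^\pm]_2(s)\le Ce^{-\nu|s|}\|\xi\|$. Two half-line solutions with the same value at $0$ join to an element of the kernel of $D$ in $\mathcal W^1(\mathbb R)$, so both vanish. Hence the decomposition is unique. By translation invariance, $u^\pm(s)\in E^\pm$ for all $s\in\mathbb R^\pm$.

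**Step 3.** *Finite intervals.* Given $g\in\mathcal W^1(I)$, extend it by reflecting at the endpoints and cutting off. To $D^{-1}g$ add the two half-line solutions that correct $\pi^+$ at $a$ and $\pi^-$ at $b$. This produces a solution with the prescribed data, and it satisfies (3.1). A solution with zero data has $u(a)\in E^-$ and $u(b)\in E^+$. It therefore extends to an element of the kernel on $\mathbb R$, and so vanishes. ∎

**3.4 (Weights).** Fix $0<\delta<\nu$. A **weight centered at $c$** is a function $\varpi=e^\psi$ on $I$, with $\psi$ Lipschitz and $\delta\le\operatorname{sign}(s-c)\psi'(s)\le\nu$. Define
$$\|u\|_{m,\varpi}=\sup_s\frac{[u]_m(s)}{\varpi(s)},\qquad |u|_\varpi=\frac{\|\pi^+u(a)\|}{\varpi(a)}+\frac{\|\pi^-u(b)\|}{\varpi(b)}+\frac{|Pu(c)|}{\varpi(c)}.$$
Combine (3.1) with $\partial_sPu=PDu$ and $|\int_c^s\varpi|\le\varpi(s)/\delta$. This gives
$$\|u\|_{2,\varpi}\le C\bigl(\|Du\|_{1,\varpi}+|u|_\varpi\bigr), \tag{3.2}$$
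with $C$ independent of $I$, $c$ and $\varpi$. If $d=0$, then (3.2) holds whenever $|\psi'|\le\nu$.

## 4. The modified Floer equation

**4.1 (The nonlinearity).** We have $N(u)=a_t(u)\partial_tu+b_t(u)$ with $a_t(0)=0$ and $b_t(u)=O(|u|^2)$. In dimension two, $W^{2,2}$ is a Banach algebra and acts on $W^{1,2}$ by multiplication. So $N$ is smooth from a ball in $\mathcal W^2(I_s)$ to $\mathcal W^1(I_s)$, with bounded derivatives. Its values satisfy the boundary condition by 2.2. Moreover $N(0)=0$ and $dN(0)=0$. The Gagliardo–Nirenberg inequality $\|\nabla u\|_{L^4}^2\le C\|u\|_{L^\infty}\|u\|_{W^{2,2}}$ gives, when $\sup|u|$ is small,
$$[N(u)]_1(s)\le C\sup|u|\cdot[u]_2(s). \tag{4.1}$$

**Lemma 4.2.** *As $r\to0$, the quantity $\sup_s[u]_2(s)$ tends to zero uniformly over all $r$-small strips and half-strips.*

*Proof.* Let $u$ be a solution on a compact interval $[a,b]$, so that $\sup[u]_2$ is finite. Use (3.1), (4.1), $|Pu|\le C\sup|u|$ and $\partial_sPu=-PN(u)$ to get
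$$\sup[u]_2\le C\bigl(\|u(a)\|+\|u(b)\|+\sup|u|+\sup|u|\cdot\sup[u]_2\bigr).$$
The last term can be absorbed when $\sup|u|$ is small. This settles the case of finite strips.

Holomorphic curves with totally real boundary conditions that converge uniformly to a constant also converge in $C^\infty_{\rm loc}$ away from the free ends [MS, Chapter 4]. So for half-strips, $\sup_{|S|\ge1}\|u(S)\|$ tends to zero with $r$. Apply the estimate between $0$ and $S$. ∎

We obtain derivative estimates from the following Landau–Kolmogorov inequality.

**Lemma 4.3 (Interpolation).** *Let $\Omega$ be a finite product of balls, intervals and Banach spaces. Let $F$ be a $C^K$ map from $\Omega$ to a Banach space, with $\|F\|\le\alpha_0$ and $\|d^KF\|\le\alpha_K$, where $0<\alpha_0\le\alpha_K$. Then $\|d^mF\|\le C\alpha_0^{1-m/K}\alpha_K^{m/K}$ for $m\le K$.*

*Proof.* For $x\in\Omega$ and $0<\tau\le1$, the set $\Omega\cap B_\tau(x)$ contains a ball of radius $c\tau$. On this ball the Taylor polynomial of degree $K-1$ at $x$ is bounded by $\alpha_0+\alpha_K\tau^K$. Restricting the polynomial to lines and polarizing gives $\|d^mF(x)\|\le C\tau^{-m}(\alpha_0+\alpha_K\tau^K)$. Take $\tau^K=\alpha_0/\alpha_K$. ∎

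**4.4 (Choice of constants).** Given $k$ and $\mu$, choose $\nu\in(\mu,\mu_0)$. Then choose $K>k$ so large that
$$(\nu-\delta)(1-k/K)-k\delta\ge\mu,\qquad\text{where }\delta:=\nu/(6K). \tag{4.2}$$
We shall choose a small $\rho>0$, and after that a small $\varepsilon\in(0,\rho)$. In Sections 4 and 5 the constants $C$ are independent of $\varepsilon$ and of the interval. In estimates that involve no derivatives with respect to parameters, they are also independent of $\rho$.

Replace the charts $f_t$ by $f_t/\varepsilon$. This leaves $A$ unchanged and replaces $N$ by $N_\varepsilon(u)=\varepsilon^{-1}N(\varepsilon u)$. From now on we use the rescaled coordinates. The ball $B^0$ has radius $1$, and $B^\pm$ have radius $\rho$.

**4.5 (Cut-off).** Fix compactly supported smooth functions $\beta_0,\beta_1:E^0\to[0,1]$, with $\beta_0=1$ on $\{|z|\le2\}$ and $\beta_1=1$ near $\operatorname{supp}\beta_0$. Define
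$$\tilde N(u)=\bigl(\beta_0(Pu)P+\beta_1(Pu)(1-P)\bigr)N_\varepsilon(u),\qquad\mathcal F(u)=Du+\tilde N(u).$$
The equation $\mathcal F(u)=0$ is the Floer equation wherever $|Pu|\le2$. Using two different cut-offs preserves a Lyapunov function, as we shall see in Section 5. Put
$$\langle u\rangle=\sup_s\bigl([(1-P)u]_2(s)+[P\partial_su]_1(s)\bigr),\qquad\mathcal B(I)=\{u:\langle u\rangle\le1\}.$$

Suppose $\langle u\rangle\le2$. If $Pu(I_s)$ meets $\operatorname{supp}\beta_1$, then $[u]_2(s)\le C$. Otherwise $\tilde N$ and all its derivatives vanish on $I_s$. Hence, for all $m\ge0$,
$$[d^m\tilde N(u)(\hat u_1,\dots,\hat u_m)]_1(s)\le C_m\,\varepsilon\prod_j[\hat u_j]_2(s). \tag{4.3}$$
Write $D_u=D+d\tilde N(u)$. Let $I$ be compact and $u,u'\in\mathcal B(I)$. Since $\mathcal B(I)$ is convex, (3.2) and (4.3) give, for small $\varepsilon$,
$$\|u-u'\|_{2,\varpi}\le C\bigl(\|\mathcal F(u)-\mathcal F(u')\|_{1,\varpi}+|u-u'|_\varpi\bigr), \tag{4.4}$$
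$$\|\hat u\|_{2,\varpi}\le C\bigl(\|D_u\hat u\|_{1,\varpi}+|\hat u|_\varpi\bigr). \tag{4.5}$$

**Proposition 4.6.** *Let $I=[a,b]$, $c\in I$, $\xi^\pm\in B^\pm$ and $z\in E^0$. There is a unique $u=U_{I,c}(\xi^+,\xi^-,z)\in\mathcal B(I)$ with*
$$\mathcal F(u)=0,\qquad\pi^+u(a)=\xi^+,\qquad\pi^-u(b)=\xi^-,\qquad Pu(c)=z.$$
*It satisfies $\langle u\rangle\le C(\|\xi^+\|+\|\xi^-\|+\varepsilon)\le\frac1{10}$. The map $U_{I,c}$ is smooth, and*
$$[d^mU_{I,c}]_2(s)\le Ce^{m\delta|s-c|},\qquad1\le m\le6K. \tag{4.6}$$
*The boundary values of $U_{[0,2T],0}$ are smooth in $(T,\xi^+,\xi^-,z)$. Their derivatives of order $1\le m\le6K$ are bounded by $Ce^{2m\delta T}$.*

*Proof.* Send $u\in\mathcal B(I)$ to the solution $u'$ of $Du'=-\tilde N(u)$ with the given data. By (3.1) and (4.3), $\langle u'\rangle\le C(\|\xi^+\|+\|\xi^-\|+\varepsilon)$, which is at most $\frac1{10}$ for small $\rho$. By (3.2) and (4.3), this map is a contraction in any weighted norm. That proves existence and uniqueness. The linearized boundary value problem is a small perturbation of the one in Lemma 3.3, so it is invertible. Smoothness follows from the implicit function theorem.

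Differentiating $m$ times gives $D_u\,d^mu=-\sum d^j\tilde N(u)(d^{m_1}u,\dots,d^{m_j}u)$, where $j\ge2$ and $m_1+\dots+m_j=m$. The boundary data are bounded for $m=1$ and zero for $m>1$. So (4.6) follows by induction from (4.5) with the weight $e^{m\delta|s-c|}$.

To vary $T$, fix $T_0\ge1$ and consider $\partial_su+\lambda(Au+\tilde N(u))=0$ on $[0,2T_0]$. The implicit function theorem gives a solution $u_\lambda$ for $\lambda$ near $1$. By uniqueness, $u_\lambda(\cdot/\lambda)=U_{[0,2\lambda T_0],0}$. Derivatives in $\lambda$ at $\lambda=1$ add to the right side only derivatives of $Au+\tilde N(u)$ of order at most $m-1$. The undifferentiated term is bounded, because $Au=A(1-P)u$. So the same induction applies. Since $\partial_T=T_0^{-1}\partial_\lambda$, the last assertion follows. ∎

## 5. Proof of the reduction theorem

The proof has six steps.

**Step 1.** *The center manifold.*

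Apply (4.4) on $[-S,S]$ with the weight $e^{\nu|s|}$. It shows that two solutions in $\mathcal B$ with the same $Pu(0)$ differ by at most $Ce^{-\nu(S-|s|)}$. Hence $U_{[-S,S],0}(0,0,z)$ converges, as $S\to\infty$, to the unique solution $u^0(z)\in\mathcal B(\mathbb R)$ with $Pu^0(z)(0)=z$. By Lemma 4.3, $u^0$ is of class $C^{6K-1}$ in $z$, and it satisfies (4.6) for $m<6K$. Define
$$h(z)=u^0(z)(0),\qquad v=-P\tilde N\circ h,\qquad\bar h(z)=h(z)-z.$$
By uniqueness and translation invariance, $u^0(z)(s)=h(\varphi^sz)$, where $\varphi^s$ is the flow of $v$. In particular
$$\|d^m\varphi^s\|\le Ce^{m\delta|s|},\qquad1\le m<6K. \tag{5.1}$$
We have $P\bar h=0$ and $\|\bar h\|\le C\varepsilon$. Lemma 4.3 then gives $\|d\bar h\|\le C\sqrt\varepsilon$. The solution $u^0(0)$ is zero, and the linearization there is $D$. This gives the assertions in (i) about the origin.

**Step 2.** *There is a compactly supported $C^1$ function $F$ on $E^0$ with $dF(v)\le-c|v|^2$ for some $c>0$.*

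Put $v_1=-PN_\varepsilon\circ h$, so that $v=\beta_0v_1$. We have $dh\,v+Ah+\tilde N(h)=0$. On $\operatorname{supp}\beta_0$, where $\beta_1=1$, this becomes
$$\mathcal R(h)=Ah+N_\varepsilon(h)=-v_1-d\bar h\,v. \tag{5.2}$$
Let $\mathfrak g_\gamma(\xi,\xi')=\int_0^1\omega(\xi,J_t\xi')\,dt$, written in the chart and divided by $\varepsilon^2$. These forms are uniformly bounded and uniformly positive on $H^0$, although they need not be symmetric. The one-form $\xi\mapsto\mathfrak g_\gamma(\xi,\mathcal R(\gamma))$ is a multiple of $\int\omega(\dot\gamma,\xi)\,dt$. It is therefore the differential of a local symplectic action $\mathcal A$. Put $F=\beta_1\cdot(\mathcal A\circ h)$. On $\operatorname{supp}\beta_0$, for small $\varepsilon$,
$$dF(v)=-\beta_0\,\mathfrak g_h\bigl(v_1+d\bar h\,v_1,\ v_1+\beta_0\,d\bar h\,v_1\bigr)\le-c\beta_0|v_1|^2\le-c|v|^2.$$
Elsewhere $v=0$.

Equation (5.2) also shows the following. If $\beta_0(z)>0$, then $v(z)=0$ exactly when $\mathcal R(h(z))=0$, that is, when $h(z)$ is an intersection point. An intersection point near $p$ is a stationary solution in $\mathcal B(\mathbb R)$, so it lies in the image of $h$. This proves (i).

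**Step 3.** *Half-strips.*

Fix $(\xi^+,z)$ and write $u^0=u^0(z)$. Let $\theta^+=\|\xi^+-\pi^+h(z)\|$, which is at most $2\rho$ for small $\varepsilon$. For integers $S\ge1$ define
$$u_S=U_{[0,S],S}\bigl(\xi^+,\ \pi^-h(\varphi^Sz),\ \varphi^Sz\bigr).$$
Apply (4.4) with the weight $e^{-\nu s}$, which is centered at $S$. This gives $[u_S-u^0]_2(s)\le C\theta^+e^{-\nu s}$. So the data of $u_{S+1}$ and $u_S$ at $s=S$ differ by $O(e^{-\nu S})$. A second application of (4.4), with the weight $e^{\delta(S-s)}$, gives $[u_{S+1}-u_S]_2(s)\le Ce^{-(\nu-\delta)S}$. Hence $u_S$ converges to a solution $u^+$ on $\mathbb R^+$ with $\langle u^+\rangle\le\frac1{10}$ and
$$[u^+-u^0]_2(s)\le C\theta^+e^{-\nu s}. \tag{5.3}$$
Set $h^+(\xi^+,z)=u^+(0)$.

By (4.6) and the chain rule, the derivatives of $u_S(0)$ of order $5K$ are $O(e^{10K\delta S})$. By Lemma 4.3, the derivatives of $u_{S+1}(0)-u_S(0)$ of order at most $K$ are then $O(e^{-\alpha S})$, where
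$$\alpha=\tfrac45(\nu-\delta)-2K\delta\ge\tfrac25\nu.$$
So $h^+$ is of class $C^K$, with bounded derivatives of orders $1,\dots,K$. Its differential at the origin is the inclusion, since this is true for each $u_S(0)$.

By (4.3) and (5.3),
$$Ph^+(\xi^+,z)-z=\int_0^\infty P\bigl(\tilde N(u^+)-\tilde N(u^0)\bigr)\,ds=O(\varepsilon).$$
Lemma 4.3 gives $\|\partial_zPh^+-1\|\le C\sqrt\varepsilon\le\frac12$. Thus $z\mapsto Ph^+(\xi^+,z)$ is a diffeomorphism of $E^0$. Since $\pi^+h^+=\xi^+$, the map $h^+$ is an embedding.

Every solution $u\in\mathcal B(\mathbb R^+)$ with $\pi^+u(0)\in B^+$ arises in this way. To see this, choose $(\xi^+,z)$ so that $u$ and $u^+$ have the same $\pi^+$ and $P$ components at $s=0$. Apply (4.4) on $[0,S]$ with the weight $e^{\nu s}$, and let $S\to\infty$.

The solutions $u^-$ and the map $h^-$ are constructed in the same way.

**Step 4.** *Long strips.*

Define
$$u=U_{[0,2T],0}\bigl(\xi^+,\xi^-,Ph^+(\xi^+,z)\bigr),\qquad G_T(\xi^+,\xi^-,z)=(u(0),u(2T)).$$
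Let $\Pi(\gamma,\gamma')=(\pi^+\gamma,\pi^-\gamma',P\gamma)$. Then
$$\Pi\circ G_T(\xi^+,\xi^-,z)=(\xi^+,\xi^-,Ph^+(\xi^+,z)). \tag{5.4}$$
The right side is a diffeomorphism of $B^+\times B^-\times E^0$ that does not depend on $T$. So $G_T$ is an embedding, and its image is a graph.

Let $u^+$ be the half-strip with parameters $(\xi^+,z)$. Let $u^-$ be the half-strip with parameters $(\xi^-,\varphi^{2T}z)$, translated to $(-\infty,2T]$. Both are asymptotic to the same solution $u^0=u^0(z)$. Put $\theta^-=\|\xi^--\pi^-h(\varphi^{2T}z)\|$ and $\theta=\theta^++\theta^-\le4\rho$. We preglue without a cut-off function:
$$\tilde u=u^++u^--u^0.$$
With $w^\pm=u^\pm-u^0$ we have
$$\mathcal F(\tilde u)=\int_0^1\!\!\int_0^1d^2\tilde N(u^0+\sigma w^++\tau w^-)(w^+,w^-)\,d\sigma\,d\tau. \tag{5.5}$$
All the base points in this integral lie in $\mathcal B$. By (4.3) and (5.3),
$$[\mathcal F(\tilde u)]_1(s)\le C\theta^+\theta^-e^{-\nu s}e^{-\nu(2T-s)}\le C\theta e^{-2\nu T}.$$
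Also $\tilde u(0)-u^+(0)=w^-(0)$ and $\tilde u(2T)-u^-(2T)=w^+(2T)$, and both have norm at most $C\theta e^{-2\nu T}$. Apply (4.4) to $u$ and $\tilde u$ with the weight $e^{\delta s}$. This gives $[u-\tilde u]_2\le C\theta e^{-2(\nu-\delta)T}$. Consequently
$$\|\Delta_T\|\le Ce^{-2(\nu-\delta)T},\qquad\sup_s[u-u^0]_2(s)\le C\theta. \tag{5.6}$$

**Step 5.** *Proof of (iv).*

Use Proposition 4.6, Step 3, (5.1) and $\partial_s\varphi^s=v\circ\varphi^s$. They show that the derivatives of order $K$ of both terms in $\Delta_T$, in all the variables $(T,\xi^+,\xi^-,z)$, are $O(e^{2K\delta T})$. Apply Lemma 4.3 on $[T,T+1]\times B^+\times B^-\times E^0$, using (5.6) for the size of $\Delta_T$. The derivatives of order $m\le k$ are bounded by
$$C\exp\bigl(-2T[(\nu-\delta)(1-m/K)-m\delta]\bigr).$$
By (4.2) this is at most $Ce^{-2\mu T}$.

**Step 6.** *Proof of (ii) and (iii).*

Choose $\rho$ so small that (5.3) and (5.6) give $|Pu(s)-\varphi^sz|\le\frac12$ for all the strips and half-strips above. If $\varphi^sz$ stays in $B^0$, then $|Pu|\le2$, so $u$ solves (2.1).

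Conversely, suppose that $r$ is small compared with $\varepsilon\rho$. By Lemma 4.2, an $r$-small solution lies in $\mathcal B$, satisfies $|Pu|<\frac12$, and has its boundary data in $B^\pm$. In particular it solves $\mathcal F(u)=0$. By Step 3, or by Proposition 4.6 and (5.4), it is one of the solutions constructed above. Its flow line stays in $B^0$ because $|Pu(s)-\varphi^sz|\le\frac12$. Finally, $\mathscr W^T_r$ is open in the image of $G_T$ because $U_{I,c}$ is continuous. Undoing the rescaling completes the proof of Theorem 2.5. ∎

## 6. Smoothness

In this section we prove Theorem 2.6. Carry out Section 5 with $k=2$. Take $\varepsilon$ so small that every intersection point in $h(\operatorname{supp}\beta_0)$ has nullity $d$. We keep $\varepsilon$ fixed and allow constants to depend on it.

**Step 1.** *$dv$ vanishes at every zero $z$ of $v$.*

If $\beta_0(z)=0$, then $d\beta_0(z)=0$ because $\beta_0\ge0$, and the claim follows. Otherwise $h(z)$ is an intersection point, so the kernel $V$ of $A+dN_\varepsilon(h(z))$ has dimension $d$.

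Let $\zeta\in V$. Then $P\,dN_\varepsilon(h(z))\zeta=-PA\zeta=0$, and also $PN_\varepsilon(h(z))=0$. Hence $d\tilde N(h(z))\zeta=dN_\varepsilon(h(z))\zeta$. So $\zeta$ is a stationary solution of $D_{u^0(z)}\hat u=0$. Another solution is $du^0(z)P\zeta$. It grows at most like $e^{\delta|s|}$ and has the same $P$ component at $s=0$. Apply (4.5) on $[-S,S]$ with the weight $e^{\nu|s|}$ and let $S\to\infty$. The two solutions agree.

Thus $P:V\to E^0$ is injective, hence bijective, and $d\varphi^s(z)P\zeta=P\zeta$ for all $s$. Therefore $dv(z)=0$.

**Step 2.** *Let $0<\delta'\le\nu$. For all solutions $u=U_{I,c}(\xi^+,\xi^-,z)$, estimate (4.5) holds with $\varpi=e^{\delta'|s-c|}$. The constant depends on $\delta'$ but not on $u$, $I$ or $c$.*

Normalize $\hat u$ so that $\|D_u\hat u\|_{1,\varpi}+|\hat u|_\varpi\le1$. Consider the points $s_j=c+j\in I$ with $j\ge0$, and put
$$z_j=Pu(s_j),\qquad\hat z_j=P\hat u(s_j),\qquad V_j=\partial_zU_{I,s_j}(\xi^+,\xi^-,z_j),\qquad\Lambda_j=PV_j(s_{j+1}).$$
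By uniqueness, $u=U_{I,s_j}(\xi^+,\xi^-,z_j)$, so $D_uV_j=0$. Apply (4.5) to $\hat u-V_j\hat z_j$ with the weight $\varpi(s_j)e^{\nu|s-s_j|}$. This weight is centered at $s_j$ and dominates $\varpi$. We obtain
$$|\hat z_{j+1}-\Lambda_j\hat z_j|\le Ce^{\delta'j},\qquad[\hat u]_2(s)\le C(e^{\delta'j}+|\hat z_j|)\quad\text{for }|s-s_j|\le1. \tag{6.1}$$

Let $\tau_j=\operatorname{dist}(s_j,\partial I)$. By (4.4) with the weight $e^{\nu|s-s_j|}$, the function
$$z'\mapsto PU_{I,s_j}(\xi^+,\xi^-,z')(s_{j+1})-\varphi^1z'$$
is $O(e^{-\nu\tau_j})$ on $E^0$. Its second derivative is bounded. By Lemma 4.3,
$$|z_{j+1}-\varphi^1z_j|\le Ce^{-\nu\tau_j},\qquad\|\Lambda_j-d\varphi^1(z_j)\|\le Ce^{-\nu\tau_j/2}. \tag{6.2}$$

The Lyapunov function $F$ is bounded and Lipschitz. The first inequality in (6.2) therefore gives
$$\sum_j\bigl(F(z_j)-F(\varphi^1z_j)\bigr)\le C,$$
and all terms of this sum are nonnegative. Put $\eta=\delta'/4$. The set $\{z':\|d\varphi^1(z')-1\|\ge\eta\}$ is compact, and by Step 1 it contains no zero of $v$. So $F-F\circ\varphi^1$ has a positive lower bound on it. Hence the number of $z_j$ in this set is bounded independently of $u$ and $I$.

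By the second inequality in (6.2), $\|\Lambda_j\|\le1+2\eta$ for all but a bounded number of indices. The remaining $\Lambda_j$ are bounded. It follows that $\|\Lambda_{j-1}\cdots\Lambda_i\|\le Ce^{2\eta(j-i)}$. Now (6.1) yields
$$|\hat z_j|\le C\sum_{i\le j}e^{2\eta(j-i)}e^{\delta'i}\le Ce^{\delta'j}.$$
So $[\hat u]_2\le C\varpi$ for $s\ge c$. For $s\le c$ the argument is the same, with $\varphi^{-1}$ in place of $\varphi^1$.

**Step 3.** *Conclusion.*

Let $K'\ge K$ be arbitrary and put $\delta'=\nu/(6K')$. By Step 2, the induction in Proposition 4.6 gives all its derivative bounds with $(K',\delta')$ in place of $(K,\delta)$. The maps themselves, and their $C^0$ estimates, are unchanged.

The interpolations in Steps 1 and 3 of Section 5 now show that $h$, $v$ and $h^\pm$ are of class $C^{K'}$. Step 5 of that section bounds the derivatives of $\Delta_T$ of any order $m$ with the exponent $(\nu-\delta)(1-m/K')-m\delta'$. As $K'\to\infty$, this tends to $\nu-\delta>\mu$. This proves Theorem 2.6. ∎

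## 7. Convergence and its rate

Write $e^{-sA}\xi^\pm$, for $s\in\mathbb R^\pm$, for the decaying linear solution with value $\xi^\pm$ at $s=0$. Linearizing at the zero solution gives
$$dG_T(0)(\hat\xi^+,\hat\xi^-,\hat z)=(\hat\xi^++\hat z,\ \hat\xi^-+\hat z)+(e^{2TA}\hat\xi^-,\ e^{-2TA}\hat\xi^+). \tag{7.1}$$
The second summand is $d\Delta_T(0)$.

### Proof of Theorem 2.7

**(a)** Near $p$, the intersection is a $d$-manifold in $E$ with tangent space $E^0$ at the origin. By Theorem 2.5(i), $v$ vanishes near $0$. So for $z$ near $0$, Theorem 2.6 says that $G_T$ converges in every $C^k$ norm, at the stated rate, to
$$G_\infty(\xi^+,\xi^-,z)=(h^+(\xi^+,z),h^-(\xi^-,z)).$$
By (5.4), the images are graphs over a common domain.

It remains to compare the image of $G_T$ with $\mathscr W^T_r$. If $G_T(\xi^+,\xi^-,z)$ is close to the origin, then so are its parameters, by (5.4). Then $\varphi^sz=z$ and $\theta$ is small. By (5.6) the strip is $r$-small, uniformly in $T$. Thus the two sets agree in a neighborhood of the origin that does not depend on $T$. In the same way, (5.3) and Theorem 2.5(ii) identify the limit.

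**(b)** Suppose that $\mathscr W^{T_j}_r$ converges in $C^1$ near the origin. Let $\Psi_j\to\Psi$ be the graph parametrizations, with $\Psi_j(0)=0$. The maps $d\Psi_j(0)$ and $dG_{T_j}(0)$ have the same image, and $\Pi\,dG_{T_j}(0)=1$. So $\Pi\,d\Psi_j(0)$ is invertible. Its inverse is $dG_{T_j}(0)$ followed by the differential of the projection to $U_0$, and this is uniformly bounded by (7.1).

By the inverse function theorem, the maps $\Pi\Psi_j$ have inverses on a common ball for large $j$. These converge to the inverse of $\Pi\Psi$. In view of (5.4), for $z$ near $0$ the points $G_{T_j}(0,0,z)$ converge to a $C^1$ function of $z$. By (7.1), its differential at $0$ is $\hat z\mapsto(\hat z,\hat z)$.

Now use Theorem 2.5(iv) and the fact that $Ph^-(0,\cdot)$ is a diffeomorphism. They show that $\varphi^{2T_j}z$ converges to a $C^1$ map $\chi(z)$ with $\chi(0)=0$ and $d\chi(0)=1$. Each $\chi(z)$ is an $\omega$-limit point of the flow, so it is a zero of $v$ by Step 2 of Section 5. The image of $\chi$ contains a neighborhood of $0$. Hence $v=0$ near $0$, and $L_0\cap L_1$ contains a $d$-dimensional $C^1$ submanifold through $p$.

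On the other hand, the local equations of $L_1$, restricted to $L_0$, have rank $n-d$ at $p$. So near $p$ the intersection is contained in a smooth $d$-manifold, and must therefore equal it. The nullity is upper semicontinuous, so it equals $d$ along this manifold near $p$. The intersection is thus clean near $p$. ∎

### Proof of Theorem 2.8

The lower bound follows by restricting (7.1) to the generalized eigenspace that contains a Jordan block of size $\ell$.

Now let $d=0$ and take $\nu>\mu_0/2$. Then $u^0=0$ and $\tilde N=N_\varepsilon$, and (4.4) and (4.5) hold for all weights with $|\psi'|\le\nu$. Put $\kappa(s)=(1+s)^{\ell-1}e^{-\mu_0s}$. Below, $\partial$ denotes a derivative in $\xi^\pm$ of any order, including zero, and the constants depend on this order.

**Step 1.** *$[\partial u^\pm]_2(s)\le C\kappa(|s|)$.*

Run the induction of Proposition 4.6 with the weight $1$. It shows that all derivatives of $U_{I,c}$ are bounded. Run it for $u_S$ with the weight $e^{-\nu s}$ and pass to the limit. This gives $[\partial u^+]_2\le Ce^{-\nu s}$. Since $N_\varepsilon$ vanishes to second order at $0$, it follows that $[D\partial u^+]_1\le Ce^{-2\nu s}$.

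Let $P'$ be the spectral projection for the eigenvalues with $|\operatorname{Re}\lambda|=\mu_0$. The proof of Lemma 3.3 applies on $\ker P'$ with some exponent $\mu_1\in(\mu_0,2\nu)$ in place of $\nu$. Letting $b\to\infty$ in (3.1) gives $[(1-P')\partial u^+]_2\le Ce^{-\mu_1s}$.

The function $y=P'\partial u^+$ is a bounded solution of the finite dimensional equation $\dot y+Ay=O(e^{-2\nu s})$. Since $2\nu>\mu_0$, variation of constants gives $[y]_2\le C\kappa(s)$. The argument for $u^-$ is the same.

**Step 2.** *The estimate for $\Delta_T$.*

Use the notation of Step 4 in Section 5, and let $\varpi(s)=e^{\nu\min(s,2T-s)}$. By (5.5) and Step 1,
$$[\partial\mathcal F(\tilde u)]_1(s)\le C\kappa(s)\kappa(2T-s)\le C\kappa(2T)\varpi(s).$$
The difference $w=u-\tilde u$ solves
$$Dw+\Gamma w=-\mathcal F(\tilde u),\qquad\pi^+w(0)=-\pi^+u^-(0),\qquad\pi^-w(2T)=-\pi^-u^+(2T),$$
where $\Gamma=\int_0^1dN_\varepsilon(\tilde u+\tau w)\,d\tau$. On each $I_s$ the operator $\Gamma$ has norm $O(\varepsilon)$, and all its $\xi$-derivatives are bounded. The boundary data and all their derivatives are $O(\kappa(2T))$.

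Differentiate the equation and apply (3.2) inductively, absorbing the term $\Gamma\,\partial w$ each time. This gives $\|\partial w\|_{2,\varpi}\le C\kappa(2T)$. The weight $\varpi$ equals $1$ at both ends, and
$$\Delta_T=\bigl(u^-(0)+w(0),\ u^+(2T)+w(2T)\bigr).$$
The upper bound follows. ∎

## 8. Floer gluing

Let $\mathscr N$ be a Hilbert manifold and $\iota:\mathscr N\to E\times E$ a smooth map. In applications, as in [S, Chapter 5], $\mathscr N$ consists of holomorphic curves on the complement of a neck, and $\iota$ is the restriction to the two cuts.

Consider the equation
$$\iota(y)=G_T(\xi^+,\xi^-,z^+). \tag{8.1}$$
By Theorem 2.5(iii), every solution whose flow line stays in $B^0$ is a glued curve. Every glued curve with an $r$-small neck is such a solution. Define
$$Q=\bigl\{(y,\xi^+,z^+,\xi^-,z^-):\iota(y)=(h^+(\xi^+,z^+),h^-(\xi^-,z^-))\bigr\}.$$

**Corollary 8.1.** *Let $k\ge2$, and assume that $\iota$ is transverse to $h^+\times h^-$ at $q_0\in Q$. For large $T$ there are embeddings $q\mapsto(y_T,\xi^+_T,z^+_T,\xi^-_T,z^-_T)(q)$ of a fixed neighborhood of $q_0$ in $Q$, which are $O(e^{-2\mu T})$-close to the inclusion in $C^{k-1}$ and have the following property. The solutions of (8.1) with $(y,\xi^+,z^+,\xi^-,\varphi^{2T}z^+)$ near $q_0$ correspond exactly to the solutions of the $d$ equations*
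$$z_T^-(q)=\varphi^{2T}\bigl(z_T^+(q)\bigr).$$

*Proof.* Introduce $z^-$ as an additional unknown. Then (8.1) is equivalent to the system
$$\iota(y)-\bigl(h^+(\xi^+,z^+),h^-(\xi^-,z^-)\bigr)=\Delta_T(\xi^+,\xi^-,z^+),\qquad z^-=\varphi^{2T}z^+.$$
By Theorem 2.5(iv), the first equation is an $O(e^{-2\mu T})$ perturbation, in $C^k$, of the regular equation that defines $Q$. The implicit function theorem parametrizes its solutions near $q_0$ by $Q$, with the stated estimate. ∎

For $d=0$ there is no equation left, and one recovers ordinary Floer gluing. At a clean intersection the equation is a small perturbation of the matching condition $z^-=z^+$.

## Appendix. Counterexamples

Take $M=T^*\mathbb R^2$ with the standard complex structure, and let $L_0=L_1$ be the zero section. Use a Hamiltonian that depends only on $q=(x,y)$. With fiber coordinate $\eta$, the Floer equation reads
$$\partial_sq-\partial_t\eta+\nabla f(q)=0,\qquad\partial_s\eta+\partial_tq=0,\qquad\eta|_{t=0,1}=0.$$
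The chords are the critical points of $f$. An eigenvalue $\alpha$ of the Hessian of $f$ contributes to the asymptotic operator the eigenvalue $\alpha$, with a constant eigenvector. It also contributes the eigenvalues $\frac12(\alpha\pm\sqrt{\alpha^2+4\pi^2j^2})$ for $j\ge1$. These have modulus greater than $2$ when $0\le\alpha\le1$.

**A.1 (The value $\mu=\mu_0$ fails, even for clean intersections).** Let $f=(1+x)y^2/2$. The intersection is clean near the origin, and $\mu_0=1$ there.

Consider the chord $(x,0)$ with $x<0$ small. At the corresponding constant strip, the tangent space of $\mathscr W^T_r$ contains $(\partial_y,e^{-2(1+x)T}\partial_y)$. The limiting tangent space contains $(\partial_y,0)$ but not $(0,\partial_y)$. So the two spaces are at distance at least $ce^{-2(1+x)T}$. Therefore $C^1$ convergence at the rate $e^{-2\mu_0T}$ fails on every neighborhood of the origin.

**A.2 (Theorem 2.5 fails for $k=\infty$).** We adapt van Strien's resonance argument [vS]. Let $x_j=2^{-j}$. Choose cut-off functions $\chi_j$ with disjoint supports, where $\chi_j=1$ near $x_j$. Define
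$$a(x)=\sum_j\chi_j(x)\frac{(x-x_j)^2}{2m_j},\qquad b(x)=\sum_j\chi_j(x)(x-x_j)^{m_j},\qquad f=a(x)+\frac{y^2}2+y\,b(x).$$
Here the integers $m_j\ge3$ grow so fast that $a$ and $b$ are smooth and flat at $0$. The origin has nullity one. Each $(x_j,0)$ is a critical point with Hessian $\operatorname{diag}(1/m_j,1)$.

Suppose that smooth $h$ and $v$ satisfy Theorem 2.5(i). For large $j$ we have $(x_j,0)=h(z_j)$ with $v(z_j)=0$. Differentiating $dh\,v+\mathcal R(h)=0$ shows that $h'(z_j)$ is an eigenvector of the asymptotic operator at this chord, with eigenvalue $-v'(z_j)$. This eigenvalue tends to $0$. So for large $j$ we have $v'(z_j)=-1/m_j$ and $h'(z_j)=c_j\partial_x$ with $c_j\ne0$.

Let $Y(z)$ be the mean over $t$ of the $y$-component of $h(z)$, and put $\zeta=z-z_j$. Integrating the $y$-component of the Floer equation over $t$ gives
$$vY'+Y=-c_j^{m_j}\zeta^{m_j}+O(\zeta^{m_j+1}).$$
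Suppose that the first nonzero Taylor coefficient of $Y$ has order $i<m_j$. On the left it is multiplied by $1-i/m_j\ne0$, which is impossible. So $Y=O(\zeta^{m_j})$. But then the coefficient of $\zeta^{m_j}$ on the left is zero, while on the right it is not. This contradiction shows that the hypothesis of Theorem 2.6 cannot be omitted.
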